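# Minimax and posterior contraction rates for the mixing measure of infinite location-scale Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mixtures of normal laws whose mean and variance are drawn jointly from an unknown compactly supported measure. This measure is not identifiable in general, but it has a unique equivalent on the boundary of an enclosing rectangle or ellipse. We determine how fast this equivalent can be recovered in Wasserstein distance from $n$ observations.

The minimax rate is $(\log n)^{-2/3}$ for every rectangle. For an ellipse, the exponent of $\log n$ is given by a Dirichlet eigenvalue of the harmonic oscillator and takes every value in $[-1,0)$. When the mean is a Lipschitz function of the variance, the rate is $1/\log n$. The Dirichlet process posterior attains all these rates.

## 1. Introduction

Location-scale mixtures of normal laws describe populations whose members differ both in level and in dispersion. They are a standard model for Bayesian density estimation [8], and they arise whenever the noise level of a measurement depends on the signal. In many applications the object of interest is the mixing measure rather than the density.

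For a known common variance, recovering this measure is a deconvolution problem. The minimax Wasserstein rate is $(\log n)^{-1/2}$ under moment conditions [4] and $\log\log n/\log n$ under a support constraint [17, 21]. Posterior contraction is studied in [15]. Pure scale mixtures also lead to logarithmic rates for the mixing density [1]. When both parameters vary, polynomial rates are available for finite mixtures [11], and the density of an infinite mixture can be estimated at a nearly parametric rate [10].

The mixing measure of an infinite location-scale mixture has remained out of reach, since it is not identifiable [18]. Nguyen and Nguyen [14] recently gave a systematic theory of identifiability in terms of the support. They prove that a compact support is identifiable exactly when heat polynomials are uniformly dense on it. They also show that every mixture with parameters in a rectangle or a disc has a unique *canonical representation* on the boundary. These results are qualitative. To our knowledge, no convergence rate for the mixing measure is known when mean and variance both vary over a continuum.

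We obtain matching upper and lower bounds for both canonical representations and for mean-variance curves. Neither canonical representation behaves as deconvolution would suggest. The rectangle produces the exponent $2/3$, and for the disc the exponent depends on the radius.

Our reduction of the statistical problem to polynomial approximation follows the duality between moment matching and best approximation [3, 13, 21]. The new part is a set of sharp Jackson-type theorems for heat polynomials, which quantify the density results of [14] on these supports.

Section 2 describes the model and states the results. Section 3 carries out the reduction. Sections 4 and 5 prove the upper and lower approximation bounds, and Section 6 lists some open questions. Three technical proofs are deferred to the appendices.

## 2. Model, notations and main results

### 2.1. Statistical settings

**Location-scale mixtures.** Let $\phi_{\mu,s}$ be the normal density with mean $\mu$ and variance $s$. Let $\mathcal P(S)$ be the set of probability measures on a compact set $S\subset\mathbb R\times(0,\infty)$. We observe an i.i.d. sample $X_1,\dots,X_n$ with density
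$$p_G=\int\phi_{\mu,s}\,\mathrm dG(\mu,s).$$
We write $F_G$ for its distribution function and $F_n$ for the empirical one.

Let $\mathcal L$ be the set of $1$-Lipschitz functions on $S$ that vanish at a fixed point of $S$. The loss and the minimax risk are
$$W_1(G,G')=\sup_{\chi\in\mathcal L}\int\chi\,\mathrm d(G-G'),\qquad \mathcal R_n(S)=\inf_{\hat G}\sup_{G\in\mathcal P(S)}\mathbb E_G\,W_1(\hat G,G).$$
The constants $c,C>0$ depend on $S$ and may change from line to line. We write $\|\cdot\|_S$ for the supremum norm on $S$.

**Three families of supports.** In each case $K$ is a parameter set in $\mathbb R\times(0,\infty)$.

- **(R)** $K=[\mu_0,\mu_1]\times[s_0,s_1]$ is a non-degenerate rectangle. The set $S$ is the union of its bottom edge $\{s=s_0\}$ and its two vertical edges.
- **(E)** $K=\{(\mu-\mu_0)^2/a_1^2+(s-s_*)^2/a_2^2\le1\}$ is an ellipse and $S=\partial K$.
- **(C)** $K=S=\{(r(s),s):s_0\le s\le s_1\}$, where $r$ is Lipschitz and $s_0<s_1$.

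**Canonical representation.** In cases (R) and (E), let $G\in\mathcal P(K)$. Draw $(\mu,s)$ from $G$ and run $(\mu+B_u,s-u)_{u\ge0}$, where $B$ is a Brownian motion. Let $\bar G\in\mathcal P(S)$ be the law of the point at which this process leaves $K$. Optional stopping gives $p_{\bar G}=p_G$. This is the canonical representation of [14]. In case (C) we set $\bar G=G$.

The classes $\mathcal P(K)$ and $\mathcal P(S)$ generate the same densities. Hence $\mathcal R_n(S)$ is also the minimax risk for $\bar G$ when $G$ is an arbitrary measure on $K$.

**Estimator.** Following [5], let $\hat G_n\in\mathcal P(S)$ minimise $\|F_n-F_G\|_\infty$ up to $1/n$. It can be chosen measurably from a countable dense subset.

**Bayesian framework.** We put on $\mathcal P(K)$ a Dirichlet process prior $\Pi$. Its base measure $\alpha$ is finite and non-atomic. We assume that every ball of radius $\eta\le1$ centred in $K$ has $\alpha$-mass at least $c\eta^2$.

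### 2.2. Notations on heat polynomials

A function $w(\mu,s)$ is *caloric* if $\partial_sw=\frac12\partial_\mu^2w$. Caloric functions are smooth, are analytic in $\mu$, and obey the maximum principle [20].

Let $\mathcal H_k$ be the space of real caloric polynomials of degree at most $k$ in $\mu$. It has dimension $k+1$. It is invariant under translations and under the dilations $(\mu,s)\mapsto(b\mu,b^2s)$. If $P\in\mathcal H_k$ and $q=P(\cdot,0)$, then
$$P(\mu,s)=\int q\,\phi_{\mu,s},\qquad\text{so that}\qquad\int P\,\mathrm dG=\int q\,p_G. \tag{2.1}$$

Fix a closed square $D$, contained in $K$ in cases (R) and (E). Define
$$E_k(S)=\sup_{\chi\in\mathcal L}\ \inf_{P\in\mathcal H_k}\|\chi-P\|_S .$$
Define $E_k^*(S)$ in the same way, with the additional constraint $\|P\|_D\le e^k$.

In cases (R) and (E), the maximum principle gives $\|P\|_K\le\|P\|_S$. A best approximation has norm at most $2\operatorname{diam}S$ on $S$, so $E_k^*=E_k$ for large $k$.

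We use the following classical facts [6, 16, 19].

- **(P1)** Let a polynomial of degree $k\ge1$ be bounded by $M$ on an interval $I$. Its derivative is at most $2k^2M/|I|$ on $I$. The polynomial is at most $Me^{Ck}$ on any fixed complex disc, and at most $Me^{Ck\sqrt\rho}$ within distance $\rho\le1$ of $I$.
- **(P2)** A trigonometric polynomial $T$ of degree $k$ satisfies $|T(\theta)|\le\|T\|_\infty e^{k|\Im\theta|}$ and $\|T'\|_\infty\le\frac k2\|T(\cdot+\pi/k)-T\|_\infty\le k\|T\|_\infty$.
- **(P3)** A periodic $L$-Lipschitz function is within $CL/N$ of an $L$-Lipschitz trigonometric polynomial of degree $N$ with the same parity.

### 2.3. Main results

#### 2.3.1. Canonical representation on a rectangle

**Theorem 2.1.** *In case (R),*
$$\mathcal R_n(S)\asymp(\log n)^{-2/3}.$$

The bottom edge alone is a location model with rate $\log\log n/\log n$. A vertical edge alone has rate $1/\log n$, by Theorem 2.3 below. Their union is harder than each piece by a power of $\log n$. The proof shows that mass on the vertical edges can hide oscillations on the bottom edge beyond frequency $(\log n)^{2/3}$.

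#### 2.3.2. Canonical representation on an ellipse

Set $a=a_1/\sqrt{a_2}$. Let $\lambda$ be the lowest Dirichlet eigenvalue of
$$H=-\tfrac12\partial_\xi^2+\tfrac12\xi^2\quad\text{on }(-a,a).$$
As $a$ increases, $\lambda$ decreases continuously from $+\infty$ to $1/2$. For $0<h\le1$, put
$$\omega(h)=\begin{cases}h&\text{if }\lambda>3/2,\\ h\log(e/h)&\text{if }\lambda=3/2,\\ h^{\lambda-1/2}&\text{if }\lambda<3/2.\end{cases}$$

**Theorem 2.2.** *In case (E), $\mathcal R_n(S)\asymp\omega(1/\log n)$.*

For a disc of radius $R$ we have $a^2=R$. The transition $\lambda=3/2$ occurs at the positive root $R_*\approx0.854$ of
$$\sum_{j\ge1}\frac{R^j}{(2j-1)\,j!}=1.$$
Smaller discs have rate $1/\log n$. For larger discs the exponent decreases to $0$ as $R$ grows, although every disc is identifiable.

The loss of accuracy comes from the point of largest variance. The number $(\lambda-1/2)/2$ is Breiman's exponent [2] for Brownian motion between the square-root boundaries that osculate the ellipse at this point.

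#### 2.3.3. Mean-variance curves

**Theorem 2.3.** *In case (C), $\mathcal R_n(S)\asymp1/\log n$. Moreover, the lower bound $\mathcal R_n(S)\ge c/\log n$ holds for every compact $S$ that contains a connected set with more than one point.*

This covers every variance function $s=V(\mu)$ that is $C^1$ with non-vanishing derivative on a compact interval. For such signal-dependent noise the rate is faster, by a factor $\log\log n$, than for noise of constant variance.

#### 2.3.4. Stability and posterior contraction

Let $r_S(x)$ denote $x^{-2/3}$, $\omega(1/x)$ and $1/x$ in cases (R), (E) and (C) respectively.

**Theorem 2.4.** *In each of the three cases the following hold.*

*i) For small $\epsilon>0$,*
$$\sup\{W_1(G,G'):G,G'\in\mathcal P(S),\ \|F_G-F_{G'}\|_\infty\le\epsilon\}\asymp r_S(\log(1/\epsilon)).$$
*The same holds with $\|p_G-p_{G'}\|_1\le\epsilon$ as the constraint.*

*ii) The estimator $\hat G_n$ attains the minimax rate $r_S(\log n)$.*

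*iii) For $M$ large enough,*
$$\sup_{G_0\in\mathcal P(K)}\mathbb E_{G_0}\,\Pi\big(W_1(\bar G,\bar G_0)>M\,r_S(\log n)\mid X_1,\dots,X_n\big)\longrightarrow0 .$$

#### 2.3.5. Arbitrary supports

All these statements rest on the following reduction.

**Theorem 2.5.** *For every compact $S$ and all large $n$,*
$$\tfrac12E_{\lceil C\log n\rceil}(S)\le\mathcal R_n(S)\le\sup_{G\in\mathcal P(S)}\mathbb E_GW_1(\hat G_n,G)\le2E^*_{\lfloor c\log n\rfloor}(S)+Cn^{-1/8}.$$

## 3. Proof of Theorems 2.1–2.5

We first describe caloric functions by their data on a vertical line. We then prove the two sides of Theorem 2.5 and deduce the other results from the approximation rates.

### 3.1. Caloric functions with prescribed Cauchy data

For holomorphic functions $A$ and $B$, consider the classical series [20]
$$\mathcal S[A,B](\mu,s)=\sum_{j\ge0}\frac{2^j\mu^{2j}}{(2j)!}A^{(j)}(s)+\sum_{j\ge0}\frac{2^j\mu^{2j+1}}{(2j+1)!}B^{(j)}(s).$$
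It is caloric. Any caloric $w$ with *Cauchy data* $w(0,\cdot)=A$ and $\partial_\mu w(0,\cdot)=B$ agrees with it on horizontal segments through $\mu=0$, since both have the same Taylor series in $\mu$. If $A$ and $B$ are real polynomials of degree at most $J$, then $\mathcal S[A,B]\in\mathcal H_{2J+1}$.

Suppose $|A|\le M_0$ and $|B|\le M_1$ on the disc of radius $\rho$ about $s$. Cauchy's inequalities and the bound $2^jj!/(2j)!\le1/j!$ give, for all $\mu\in\mathbb C$,
$$|\mathcal S[A,B](\mu,s)-A(s)|\le M_0\big(e^{|\mu|^2/\rho}-1\big)+M_1|\mu|\,e^{|\mu|^2/\rho}. \tag{3.1}$$

**Lemma 3.1.** *Let $w$ be an entire caloric function such that*
$$|w(\mu,s)|\le e^{Lk(1+|\mu|+|s|)}\quad\text{on }\mathbb C^2. \tag{3.2}$$
*On any fixed square $[-b,b]^2$, there is $P\in\mathcal H_{Ck}$ with $|\Re w-P|\le e^{-k}$ and $|P|\le e^{Ck}$. Here $C$ depends only on $L$ and $b$.*

*Proof.* The Cauchy data of $w$ are at most $e^{Lk(2+|s|)}$. On $|s|\le b+1$, they differ from their Taylor polynomials of degree $J$ by at most $2^{-J}e^{Lk(2b+4)}$. Take for $J$ a large multiple of $k$, apply (3.1) with $\rho=1$, and take real parts. ∎

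### 3.2. An inverse inequality

**Proposition 3.2.** *For every compact $S$, all $k\ge1$ and all $G,G'\in\mathcal P(S)$,*
$$W_1(G,G')\le2E_k^*(S)+e^{Ck}\|F_G-F_{G'}\|_\infty^{1/2}.$$

*Proof.* Let $P\in\mathcal H_k$ with $\|P\|_D\le e^k$, and let $s_1$ be the largest variance in $S$. By (P1), the Cauchy data of $P$ on the vertical axis of $D$ are at most $e^{Ck}$ on the disc $|s|\le24s_1$. Apply (3.1) at $s=0$ with $\rho=24s_1$, and then Cauchy's inequality in $\mu$. For $q=P(\cdot,0)$ this yields
$$|q'(x)|\le e^{Ck}e^{x^2/(12s_1)},\qquad x\in\mathbb R.$$

Put $\epsilon=\|F_G-F_{G'}\|_\infty$. The Gaussian tails give
$$|F_G-F_{G'}|(x)\le\min\big(\epsilon,Ce^{-x^2/(3s_1)}\big)\le C\sqrt\epsilon\,e^{-x^2/(6s_1)}.$$
By (2.1) and an integration by parts, $|\int P\,\mathrm d(G-G')|\le e^{Ck}\sqrt\epsilon$. Finally,
$$\int\chi\,\mathrm d(G-G')\le2\|\chi-P\|_S+\Big|\int P\,\mathrm d(G-G')\Big|.$$
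Optimising over $P$ and then over $\chi$ ends the proof. ∎

### 3.3. Moment matching

**Proposition 3.3.** *For every compact $S$, $k\ge1$ and $\chi\in\mathcal L$, there are $G_\pm\in\mathcal P(S)$ with*
$$W_1(G_+,G_-)\ge2\inf_{P\in\mathcal H_k}\|\chi-P\|_S,\qquad\|p_{G_+}-p_{G_-}\|_1\le Ce^{-ck}.$$

*Proof.* We may assume that the infimum is positive. By the Hahn–Banach theorem, there is a signed measure $\nu$ on $S$ of total variation $1$ that annihilates $\mathcal H_k$ and for which $\int\chi\,\mathrm d\nu$ equals the infimum. Since $1\in\mathcal H_k$, the measures $G_\pm=2\nu^\pm$ are probabilities. This proves the first claim. By (2.1), the densities $p_{G_\pm}$ have the same first $k$ moments.

Let $[s_0,s_1]$ be the smallest interval containing the variances in $S$. Let $c_j(G)$ be the coefficients of $p_G/\phi_{0,s_1}$ in the orthonormal Hermite basis of $L^2(\phi_{0,s_1})$. Their generating function is
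$$\Psi(z)=\sum_j\frac{c_j(G)z^j}{\sqrt{j!}}=\int\exp\Big(\frac{z\mu}{\sqrt{s_1}}-\Big(1-\frac s{s_1}\Big)\frac{z^2}2\Big)\mathrm dG .$$
Choose $b>1$ with $b^2(1-s_0/s_1)<1$. Then, uniformly in $G$,
$$\sum_jb^{2j}c_j(G)^2=\frac1\pi\int_{\mathbb C}|\Psi(bz)|^2e^{-|z|^2}\,\mathrm d^2z\le C .$$
The coefficients of $G_+$ and $G_-$ agree for $j\le k$. By the Cauchy–Schwarz inequality,
$$\|p_{G_+}-p_{G_-}\|_1^2\le\sum_{j>k}\big(c_j(G_+)-c_j(G_-)\big)^2\le Cb^{-2k}.\qquad∎$$

### 3.4. End of the proofs

*Proof of Theorem 2.5.* Take $k=\lceil C\log n\rceil$ in Proposition 3.3. The laws of the two samples are then within $1/2$ in total variation. Le Cam's two-point bound gives $\mathcal R_n(S)\ge W_1(G_+,G_-)/4$, and we take the supremum over $\chi$.

For the upper bound, note that $\|F_{\hat G_n}-F_G\|_\infty\le2\|F_n-F_G\|_\infty+1/n$. The Dvoretzky–Kiefer–Wolfowitz inequality [7], in Massart's form, reads
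$$\mathbb P(\|F_n-F_G\|_\infty>u)\le2e^{-2nu^2}. \tag{3.3}$$
Hence $\mathbb E\|F_{\hat G_n}-F_G\|_\infty^{1/2}\le Cn^{-1/4}$. Apply Proposition 3.2 with $k=\lfloor c\log n\rfloor$, where $c$ is small enough that $e^{Ck}\le n^{1/8}$. ∎

The approximation rates are the core of the paper.

**Proposition 3.4.** *In cases (R), (E) and (C), for all large $k$,*
$$c\,r_S(k)\le E_k(S)\le E_k^*(S)\le C\,r_S(k).$$

The upper bounds are proved in Section 4 and the lower bounds in Section 5.

*Proof of Theorems 2.1–2.4.* Multiplying $x$ by a constant changes $r_S(x)$ by a bounded factor. Theorem 2.5 and Proposition 3.4 therefore give the three minimax rates and Theorem 2.4 ii). The general lower bound in Theorem 2.3 follows from Section 5.1.

Part i) of Theorem 2.4 follows from Propositions 3.2–3.4 with $k$ proportional to $\log(1/\epsilon)$. For part iii), Appendix C shows that the posterior concentrates on $\{\|F_G-F_{G_0}\|_\infty\le2n^{-1/20}\}$, uniformly in $G_0$. We then apply part i) to $\bar G$ and $\bar G_0$. ∎

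## 4. Approximation by heat polynomials

Translations and parabolic dilations preserve $\mathcal H_k$ and distort distances by bounded factors. We use them freely in Sections 4 and 5, where $s$ need not be positive. Throughout, $k$ is large and $\chi\in\mathcal L$. It is enough to construct approximations in $\mathcal H_{Ck}$.

### 4.1. The rectangle

Take $K=[0,\pi]\times[0,T]$ and $N=\lfloor(k^2/4)^{1/3}\rfloor$. We first approximate $\chi$ by separated solutions of the heat equation. We then replace those that decay too fast by solutions satisfying (3.2).

**Point 1: The vertical edges.** Extend $\chi(0,\cdot)$ and $\chi(\pi,\cdot)$ to even $2T$-periodic functions. By (P3), they are within $C/N$ of $C$-Lipschitz trigonometric polynomials of degree $N$, with coefficients $b_l$ and $b'_l$. Put $\nu_l^2=2i\pi l/T$ and
$$w_1(\mu,s)=\sum_{|l|\le N}e^{i\pi ls/T}\,\frac{b_l\sinh(\nu_l(\pi-\mu))+b_l'\sinh(\nu_l\mu)}{\sinh(\nu_l\pi)},$$
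where the term $l=0$ is the affine limit. This function is real and caloric, satisfies (3.2), and is within $C/N$ of $\chi$ on the vertical edges.

The maximum principle for time-periodic solutions bounds both $w_1$ and $\partial_sw_1=\frac12\partial_\mu^2w_1$ by $C$ on $K$. Hence $w_1(\cdot,0)$ is $C$-Lipschitz.

**Point 2: The bottom edge.** The function $\chi(\cdot,0)-w_1(\cdot,0)$ is $C$-Lipschitz and is $O(1/N)$ at $0$ and $\pi$. Subtract its affine interpolant at these points, extend the result to an odd periodic function, and apply (P3). We obtain bounded coefficients $\beta_m$ such that
$$w_2(\mu,s)=\sum_{m=1}^N\beta_me^{-m^2s/2}\sin m\mu\quad\text{satisfies}\quad\|\chi-w_1-w_2\|_S\le C/N .$$
Here we used that $w_2$ vanishes on the vertical edges.

**Point 3: Lowering the frequencies.** The function
$$\Phi(z)=e^{zs}\,\frac{\sinh(\mu\sqrt{2z})}{\sqrt{2z}}$$
is entire in $z$ and caloric in $(\mu,s)$. The $m$-th term of $w_2$ is $m\beta_m\Phi(z_m)$, with $z_m=-m^2/2$. If $|z_m|\le2k$, this term satisfies (3.2) and we keep it.

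Suppose now that $2k<|z_m|\le N^2/2$. Put
$$R(z)=\Big(\frac{z-k}{z+k}\Big)^k,\qquad\tilde\Phi_m=-\frac1{2\pi i}\oint_{|z+k|=k/2}\frac{R(z)}{R(z_m)}\,\frac{\Phi(z)}{z-z_m}\,\mathrm dz .$$
On this circle $|R|\le5^k$, $|z|\le3k/2$ and $|z-z_m|\ge k/2$. Also $|R(z_m)|\ge1$. Thus $\tilde\Phi_m$ satisfies (3.2).

Let $\Gamma$ be the boundary of the half-disc $\{\Re z\le0,\ |z|\le2N^2\}$. The residue theorem gives
$$\Phi(z_m)-\tilde\Phi_m=\frac1{2\pi i}\oint_\Gamma\frac{R(z)}{R(z_m)}\,\frac{\Phi(z)}{z-z_m}\,\mathrm dz .$$
We bound each factor of the integrand.

- At $z_m$, we have $\log|R(z_m)|\ge2k^2/|z_m|\ge4k^2/N^2$.
- On the imaginary axis $|R|=1$. On the arc, $\log|R|\le2k^2/(2N^2-k)\le2k^2/N^2$.
- On $\Gamma$ we have $|z-z_m|\ge1$, and $|\Phi(z)|\le\pi e^{2\pi N}$ for $(\mu,s)\in K$.

Since $k^2\ge4N^3$, we get
$$\|\Phi(z_m)-\tilde\Phi_m\|_K\le CN^2e^{2\pi N-2k^2/N^2}\le CN^2e^{-N}.$$

Replace each such $\Phi(z_m)$ by $\tilde\Phi_m$. This changes $w_2$ by at most $CN^4e^{-N}$ on $K$, and the resulting approximation of $\chi$ satisfies (3.2). Lemma 3.1 now gives $E_{Ck}(S)\le Ck^{-2/3}$. ∎

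### 4.2. The ellipse

We rename the variance coordinate $t$ and take $K=\{\mu^2\le a^2(1-t^2)\}$. On the strip $\Sigma=\{|\Im\tau|\le\pi/4\}$, set
$$t=\tanh\tau=\cos\theta,\qquad\theta=2\arctan e^{-\tau},\qquad d=d(\tau)=1/\cosh(\Re\tau).$$
We have $\sin\theta=-\theta'(\tau)=1/\cosh\tau$ and $|\cosh(x+iy)|^2=\cosh^2x-\sin^2y$. It follows that, on $\Sigma$,
$$d\le|\sin\theta|\le\sqrt2\,d,\qquad|\Im\theta|\asymp d\,|\Im\tau|,\qquad\operatorname{dist}(\theta,\{0,\pi\})\le Cd. \tag{4.1}$$

The function $\omega$ is increasing and $\omega(h)/h$ is non-increasing. Moreover,
$$\int_0^h\frac{\omega(u)}u\,\mathrm du\le C\omega(h),\qquad\int_{\mathbb R}\omega(d(x))\,e^{-ckd(x)}\,\mathrm dx\le C\omega(1/k). \tag{4.2}$$

The plan is to solve the Dirichlet problem in $K$ and then approximate the Cauchy data of the solution by polynomials. The series $\mathcal S$ amplifies errors strongly away from the two tips, so the approximation error must be concentrated at the tips. The next two lemmas are proved in Appendices A and B.

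**Lemma 4.1.** *Let $\chi_\pm$ be real trigonometric polynomials of degree at most $m$ that vanish at $0$ and $\pi$ and satisfy $\|\chi_\pm'\|_\infty\le1$.*

*i) There is a function $W$, continuous on $K$ and caloric inside, with $W(\pm a\sin\theta,\cos\theta)=\chi_\pm(\theta)$ for $0\le\theta\le\pi$. Its Cauchy data $A,B$ extend holomorphically to $\tanh\Sigma$, and*
$$|A(\tanh\tau)|+d\,|B(\tanh\tau)|\le C\,\omega(d)\,e^{Cmd}.$$

*ii) If $\lambda\le3/2$ and $\chi_\pm=\sin$, then $A(\cos\theta)\ge c\,\omega(\theta)$ for small $\theta>0$.*

**Lemma 4.2.** *There is a polynomial $Q$ of degree at most $4k$ such that*
$$|Q(\tanh\tau)|\le Ce^{Ckd|\Im\tau|-c(kd)^{2/3}}\ \text{ on }\Sigma,\qquad|Q(\tanh\tau)|\ge c\,e^{ckd}\ \text{ on }\partial\Sigma .$$

**Point 1: The boundary data.** Subtracting a bounded combination of $1$ and $\mu^2+t$, we may assume that $\chi$ vanishes at $(0,\pm1)$. Let $m=\lfloor\varepsilon k\rfloor$, with a small constant $\varepsilon$.

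By (P3), $\chi(a\sin\theta,\cos\theta)$ is within $C/m$ of a $C$-Lipschitz trigonometric polynomial $\chi_m$ of degree $m$. Correcting by $O(1/m)$ multiples of $1$ and $\cos\theta$, we make $\chi_m$ vanish at $0$ and $\pi$. Lemma 4.1 with $\chi_\pm(\theta)=\chi_m(\pm\theta)$ gives $W$ with $\|\chi-W\|_S\le C/k$. We fix $\varepsilon$ so that
$$\frac{|A|+d|B|}{|Q|}\le C\,\omega(d)\,e^{-ckd}\quad\text{for }\tau\in\partial\Sigma. \tag{4.3}$$

**Point 2: Interpolation of the Cauchy data.** Let $\Gamma=\tanh(\partial\Sigma)$, oriented positively, and
$$P_A(t)=\frac1{2\pi i}\int_\Gamma\frac{Q(\zeta)-Q(t)}{Q(\zeta)}\,\frac{A(\zeta)}{\zeta-t}\,\mathrm d\zeta .$$
Define $P_B$ in the same way. These are polynomials of degree less than $4k$.

Cauchy's formula holds for $A$ and $B$ on $\Gamma$ despite the corners at $\pm1$. Indeed, these functions are $O(1/d)$ there, while $|\mathrm d\zeta|\le2d^2|\mathrm d\sigma|$ for $\zeta=\tanh\sigma$. We obtain Hermite's remainder formula
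$$A(t)-P_A(t)=\frac{Q(t)}{2\pi i}\int_\Gamma\frac{A(\zeta)}{Q(\zeta)}\,\frac{\mathrm d\zeta}{\zeta-t},$$
and likewise for $B$.

Let $t=\tanh\tau$ with $|\Im\tau|\le1/4$. For $\sigma\in\partial\Sigma$ we have $|\sinh(\sigma-\tau)|\ge ce^{|\Re(\sigma-\tau)|}$. Therefore
$$\Big|\frac{\mathrm d\zeta}{\zeta-t}\Big|=\Big|\frac{\cosh\tau\ \mathrm d\sigma}{\cosh\sigma\,\sinh(\sigma-\tau)}\Big|\le C\min\Big(1,\frac{d(\sigma)}{d(\tau)}\Big)|\mathrm d\sigma| .$$
Use the first term of the minimum for $A$ and the second for $B$. By (4.2) and (4.3),
$$|A-P_A|(t)+d(\tau)\,|B-P_B|(t)\le C\,\omega(1/k)\,|Q(t)|. \tag{4.4}$$

**Point 3: Return to the boundary.** Let $P=\mathcal S[P_A,P_B]$, whose real part belongs to $\mathcal H_{8k}$. Fix a real $t=\tanh x$, write $d=d(x)$, and put
$$\eta=\tfrac18(1+kd)^{-1/2},\qquad\rho=\eta d^2.$$
The disc of radius $\rho$ about $t$ corresponds to points with $|\tau-x|\le2\eta$.

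Apply (3.1) to $W-P=\mathcal S[A-P_A,B-P_B]$, using (4.4) and Lemma 4.2 on this disc. For $|\mu|\le ad$ we get
$$|W-P|(\mu,t)\le C\,\omega(1/k)\exp\Big(\frac{a^2}\eta+Ckd\eta-c(kd)^{2/3}\Big).$$
The first two terms of the exponent are $O(\sqrt{1+kd})$, so the exponent is bounded above. By continuity the bound extends to the tips. Hence $E_{8k}(S)\le C\omega(1/k)$. ∎

### 4.3. Lipschitz curves

Extend $r$ by constants outside $[s_0,s_1]$. Extend $f(s)=\chi(r(s),s)$ to a $C$-Lipschitz function supported in a fixed interval. Following Ingham [12], let
$$\kappa(z)=c_0\prod_{j\ge1}\Big(\frac{\sin(j^{-3/2}z)}{j^{-3/2}z}\Big)^2,\qquad\int_{\mathbb R}\kappa=1 .$$
Since $|\sin z/z|\le e^{|\Im z|}\min(1,1/|z|)$, we have $|\kappa(z)|\le Ce^{6|\Im z|-c|z|^{2/3}}$. Put $\kappa_\sigma(s)=k\,\kappa(k(s-\sigma))$ and
$$w(\mu,s)=\int f(\sigma)\,\mathcal S[\kappa_\sigma,0](\mu-r(\sigma),s)\,\mathrm d\sigma .$$
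By (3.1) with $\rho=1+|\mu|$, this caloric function satisfies (3.2).

Fix $s\in[s_0,s_1]$. For $\sigma$ in the support of $f$, let $y=k|s-\sigma|\le Ck$ and $\rho=\sqrt{1+y}/k$. Then
$$\frac{|r(s)-r(\sigma)|^2}\rho\le C\min\Big(\frac{y^2}k,\sqrt y\Big).$$
On the disc of radius $\rho$ about $s$, we have $|\kappa_\sigma|\le Ck\,e^{C\sqrt{1+y}-cy^{2/3}}$. By (3.1),
$$\Big|w(r(s),s)-\int f(\sigma)\kappa_\sigma(s)\,\mathrm d\sigma\Big|\le\frac Ck\int_0^\infty y^2e^{C\sqrt{1+y}-cy^{2/3}}\,\mathrm dy\le\frac Ck .$$
The integral on the left is $f(s)+O(1/k)$. Lemma 3.1, on a square containing $S\cup D$, gives $E^*_{Ck}(S)\le C/k$. ∎

## 5. Lower bounds on the approximation error

Constants belong to $\mathcal H_k$, so the normalisation of $\chi$ at a fixed point plays no role in this section.

### 5.1. A bound valid for every continuum

Suppose that $S$ contains a connected set of diameter $\delta>0$. It then contains $k+2$ points at mutual distances at least $\delta/(k+1)$. Since $\dim\mathcal H_k=k+1$, these points carry a signed measure $\nu$ of total variation $1$ that annihilates $\mathcal H_k$.

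The function $\frac{\delta}{2(k+1)}\operatorname{sign}\nu$ is $1$-Lipschitz on these points and extends to a $1$-Lipschitz function on $S$. Integrating against $\nu$ gives
$$E_k(S)\ge\frac\delta{2(k+1)}.$$
This settles case (C), and case (E) when $\lambda>3/2$.

### 5.2. The rectangle

We keep $K=[0,\pi]\times[0,T]$. The bound comes from a Bernstein-type inequality on the bottom edge.

**Lemma 5.1.** *If $P\in\mathcal H_k$, then $|\partial_\mu P(\pi/2+x,0)|\le Ck^{2/3}\|P\|_S$ for $|x|\le1/4$.*

*Proof.* Let $\|P\|_S=1$, so that $|P|\le1$ on $K$. By (P1), the Cauchy data of $P$ on the line $\mu=\pi/2$ are at most $Ck^2e^{Ck\sqrt\rho}$ on the disc $|s|\le\rho$. Apply (3.1) with $\rho=k^{-2/3}$, and set $N=k^{2/3}$. We get
$$|P(\pi/2+z,0)|\le Ck^2e^{Ck\sqrt\rho+1/\rho}\le e^{CN}\qquad(z\in\mathbb C,\ |z|\le1).$$

The same function is at most $1$ for real $z\in[-1,1]$. The two-constants theorem [16] in each half-disc gives
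$$|P(\pi/2+x+iy,0)|\le e^{CN|y|}\qquad(|x|\le1/2,\ |y|\le1/4).$$
Cauchy's inequality on a circle of radius $1/(4N)$ ends the proof. ∎

Let $\delta=\eta k^{-2/3}$, with a small constant $\eta$, and let $\chi=(\delta-\operatorname{dist}(\cdot,(\pi/2,0)))_+$. Suppose that $\|\chi-P\|_S\le\delta/3$ for some $P\in\mathcal H_k$. Then $\|P\|_S\le4\delta/3$, and Lemma 5.1 gives
$$\delta/3\le P(\pi/2,0)-P(\pi/2+\delta,0)\le Ck^{2/3}\delta^2=C\eta\delta .$$
This is impossible for small $\eta$. Hence $E_k(S)\ge ck^{-2/3}$. ∎

### 5.3. The ellipse when $\lambda\le3/2$

Take $\chi=|\mu|/a$, which is $C$-Lipschitz and corresponds to $\chi_\pm=\sin$. Let $W$ be given by Lemma 4.1. Put $f(\theta)=W(0,\cos\theta)$, an even periodic function with $f(0)=0$.

Cauchy's inequality in $\tau$ gives $|f'(\theta)|\le C\omega(|\sin\theta|)/|\sin\theta|$. By (4.2), $f$ has modulus of continuity at most $C\omega$.

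Let $P\in\mathcal H_k$ and $\epsilon=\|\chi-P\|_S$. We may assume $\epsilon\le\omega(1/k)$. The function $T(\theta)=P(0,\cos\theta)$ is a cosine polynomial of degree at most $k$, and the maximum principle gives $\|T-f\|_\infty\le\epsilon$. By (P2),
$$\|T''\|_\infty\le k\|T'\|_\infty\le Ck^2\omega(1/k).$$
Since $T'(0)=0$, Lemma 4.1 ii) yields, for $0<\eta\le1$,
$$c\,\eta\,\omega(1/k)\le c\,\omega(\eta/k)\le f(\eta/k)-f(0)\le2\epsilon+C\eta^2\omega(1/k).$$
A small fixed $\eta$ gives $\epsilon\ge c\,\omega(1/k)$. This completes the proof of Proposition 3.4. ∎

## 6. Concluding remarks

We have determined the minimax rates for the two canonical representations of a location-scale mixture and for Lipschitz mean-variance curves. The same estimator and the same type of prior are optimal in each case. The choice of enclosure has a statistical cost. Identifiability alone does not reveal this cost, since a wide ellipse is identifiable but has an exponent close to zero.

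Several questions remain open. Theorem 2.5 reduces the problem for any support to the study of $E_k$ and $E_k^*$, but we have computed their order for three families only. General variance functions with critical points are a natural next case. We have also assumed that the support is known and that the observations are univariate. Finally, our argument uses the dual formula for $W_1$ and does not give sharp rates for $W_p$ with $p>1$.

## Appendix A. The Dirichlet problem in an ellipse

*Proof of Lemma 4.1.* We use a transformation of Appell type [20].

**Change of variables.** Put $\xi=\mu\cosh\tau\in[-a,a]$, with $t=\tanh\tau$. The heat equation becomes
$$W_\tau+t\xi W_\xi=\tfrac12W_{\xi\xi}.$$
Writing $W=\gamma V$ with $\gamma=(\cosh\tau)^{1/2}e^{t\xi^2/2}$ turns it into
$$V_\tau=\tfrac12V_{\xi\xi}-\tfrac12\xi^2V.$$

Let
$$\ell=\frac{a+\xi}{2a}\chi_+(\theta)+\frac{a-\xi}{2a}\chi_-(\theta).$$
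We look for $W=\ell+\gamma v$, where $v$ vanishes at $\xi=\pm a$ and
$$v_\tau=-Hv+g,\qquad g=-(\ell_\tau+t\xi\ell_\xi)/\gamma .$$
On $\Sigma$ we have $|t|\le1$. By (P2) and (4.1), the functions $\ell$, $\ell_\xi$ and $\ell_\tau$ are $O(d\,e^{m|\Im\theta|})$. Hence
$$\|g(\tau)\|_{L^2}\le Cd^{3/2}e^{m|\Im\theta|}.$$

**Construction and bounds.** Let $(\lambda_j,e_j)_{j\ge1}$ be the Dirichlet eigenpairs of $H$, with $e_j$ normalised in $L^2$, $\lambda_1=\lambda$ and $e_1>0$. Sturm–Liouville theory gives $\lambda_j\asymp j^2$ and $\|e_j\|_{C^1}\le Cj$. Comparison with the oscillator on the whole line gives $\lambda>1/2$ and $\lambda_2>3/2$.

For $u=\Re z>0$, the Cauchy–Schwarz inequality yields
$$\|e^{-zH}h\|_{C^1}\le C\|h\|_{L^2}\Big(\sum_jj^2e^{-2\lambda_ju}\Big)^{1/2}\le C(1+u^{-3/4})e^{-\lambda u}\|h\|_{L^2}. \tag{A.1}$$

For $\tau=x+iy\in\Sigma$, define
$$v(\tau)=\int_{-\infty}^\tau e^{-(\tau-\sigma)H}g(\sigma)\,\mathrm d\sigma .$$
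The path follows the real axis up to $x-|y|$ and then goes straight to $\tau$.

Each coefficient $\langle v,e_j\rangle$ is holomorphic in $\tau$. Applying (A.1) to the tails of the eigenfunction series, with dominated convergence, shows that the series converges in $C^1[-a,a]$ locally uniformly in $\tau$. Thus $v$ is holomorphic in $\tau$ and vanishes at $\pm a$. For real $\tau$ it solves the equation in the sense of distributions, hence classically in the interior.

On the real part of the path $\Im\theta=0$, and on the slanted part $|\Im\theta|\le Cd(\tau)$. Therefore
$$\|v(\tau)\|_{C^1}\le Ce^{Cmd}\int_0^\infty(1+u^{-3/4})\,e^{-\lambda u}\,d(x-u)^{3/2}\,\mathrm du\le Ce^{Cmd}\,d^{1/2}\omega(d). \tag{A.2}$$
For $x\le0$ the integral is $O(d^{3/2})$. For $x\ge0$ it is $O(e^{-x\min(\lambda,3/2)})$, with an extra factor $1+x$ when $\lambda=3/2$. This justifies the last inequality.

It follows that $W\to0$ at both tips, so $W$ is continuous on $K$. Its Cauchy data are
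$$A=\ell+(\cosh\tau)^{1/2}v,\qquad B=\cosh\tau\,\big(\ell_\xi+(\cosh\tau)^{1/2}v_\xi\big),$$
evaluated at $\xi=0$. Together with (A.2), this proves i).

**The lower bound.** Let $\chi_\pm=\sin$ and let $\tau$ be real. Then $V=V_0+v$, where
$$V_0=\ell/\gamma=d^{3/2}e^{-t\xi^2/2},\qquad g=-\big(\partial_\tau-\tfrac12\partial_\xi^2+\tfrac12\xi^2\big)V_0 .$$
Put $Y(\tau)=\langle V,e_1\rangle$. Two integrations by parts in $\xi$ give
$$Y'=-\lambda Y+|e_1'(a)|\,V_0(a,\tau).$$
Since $Y$ is bounded and $\lambda\le3/2$, for $\tau\ge0$ we get
$$Y(\tau)=|e_1'(a)|\int_{-\infty}^\tau e^{-\lambda(\tau-\sigma)}V_0(a,\sigma)\,\mathrm d\sigma\ge c\,d^{1/2}\omega(d).$$

On the orthogonal complement of $e_1$, the bound (A.1) holds with $\lambda_2>3/2$ in place of $\lambda$. The computation (A.2) then gives $V(0,\tau)=Y(\tau)e_1(0)+O(d^{3/2})$. Hence
$$A=d^{-1/2}V(0,\tau)\ge c\,\omega(d)-Cd.$$
Here $d=\sin\theta$, and $\omega(d)/d\to\infty$ as $d\to0$. This proves ii). ∎

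## Appendix B. A polynomial concentrated at the endpoints

*Proof of Lemma 4.2.* We use a polynomial analogue of Ingham's product. Let $n_j=\lfloor kj^{-3/2}\rfloor$ for $1\le j\le k^{2/3}$, and set
$$u_n=\frac{\sin n\theta}{n\sin\theta}=\frac1n\sum_{l=0}^{n-1}e^{i(n-1-2l)\theta},\qquad Q(\cos\theta)=\cos k\theta\ \prod_ju_{n_j}.$$
Since $\sum_jn_j\le3k$, this defines a polynomial of degree at most $4k$.

**Upper bound.** By (4.1), $|u_n|\le e^{n|\Im\theta|}\min(1,1/(nd))$ on $\Sigma$. For every $j\le(kd/4)^{2/3}$ we have $n_jd\ge3$. Hence
$$|Q|\le C\exp\big(4k|\Im\theta|-(kd/4)^{2/3}\big),$$
which is the first claim by (4.1).

**Lower bound.** On $\partial\Sigma$ we have $|\Im\theta|\ge cd$. Thus $|\sin n\theta|\ge\sinh(n|\Im\theta|)\ge cnd$, and $|u_n|\ge c$. When $nd\le1$, the sum formula and (4.1) also give $|u_n|\ge1-Cnd$. Together these give $|u_n|\ge e^{-C\min(1,nd)}$. Since
$$\sum_j\min(1,kd\,j^{-3/2})\le C(kd)^{2/3},$$
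the product is at least $e^{-C(kd)^{2/3}}$.

If $kd$ is below a small constant, then $|\cos k\theta|\ge1/2$ by (4.1). Otherwise $|\cos k\theta|\ge\sinh(k|\Im\theta|)\ge c\,e^{ckd}$. In both cases $|Q|\ge c\,e^{ckd-C(kd)^{2/3}}$, which implies the second claim. ∎

## Appendix C. Concentration of the posterior in Kolmogorov distance

Any polynomial rate is enough here, so we use a crude version of the argument of [9]. All bounds are uniform in $G_0$.

**Prior mass.** Let $\eta=n^{-1/4}$. The Voronoi cells of a maximal $\eta$-separated subset partition $K$ into $N\le C\eta^{-2}$ sets $I_i$. These have diameter at most $2\eta$ and satisfy $c\eta^2\le\alpha(I_i)\le1$ for large $n$.

We use Lemma 6.1 of [9]. It concerns a Dirichlet vector of length $N$ whose parameters have fixed sum and lie in $[c\epsilon,1]$, with $\epsilon\le1/N$. Such a vector falls within $\ell^1$-distance $2\epsilon$ of any given point of the simplex with probability at least $c\,e^{-CN\log(1/\epsilon)}$.

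Apply it with $\epsilon=\eta^2/N$ and the point $\big((1-\eta)G_0(I_i)+\eta/N\big)_i$. The event
$$\mathcal B=\{G:\ G(I_i)\ge(1-\eta)G_0(I_i)\text{ for all }i\}$$
then has $\Pi(\mathcal B)\ge e^{-C\sqrt n\log n}$. For $G\in\mathcal B$, the chain rule and the joint convexity of the Kullback–Leibler divergence give
$$\mathrm{KL}(p_{G_0},p_G)\le-\log(1-\eta)+C\eta^2\le C\eta .$$

**The denominator.** Let $L_G=\prod_ip_G(X_i)/p_{G_0}(X_i)$. By Jensen's inequality,
$$\int L_G\,\mathrm d\Pi\ge\Pi(\mathcal B)e^{-Z},\qquad Z=\int(-\log L_G)_+\,\mathrm d\Pi(G\mid\mathcal B).$$
Since $\mathbb E_{G_0}(\log L_G)_+\le\mathbb E_{G_0}L_G=1$, we have $\mathbb E_{G_0}Z\le Cn\eta+1$. By Markov's inequality, $\int L_G\,\mathrm d\Pi\ge e^{-2n^{4/5}}$ with probability tending to one.

**The test.** Let $\psi$ be the indicator of $\{\|F_n-F_{G_0}\|_\infty>n^{-1/20}\}$, and let
$$U=\{G:\|F_G-F_{G_0}\|_\infty>2n^{-1/20}\}.$$
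By (3.3), both $\mathbb E_{G_0}\psi$ and $\sup_{G\in U}\mathbb E_G(1-\psi)$ are at most $2e^{-2n^{9/10}}$. Fubini's theorem then gives
$$\mathbb E_{G_0}\Pi(U\mid X_1,\dots,X_n)\le o(1)+2e^{2n^{4/5}-2n^{9/10}}\longrightarrow0.\qquad∎$$

## References

[1] D. Belomestny and J. Schoenmakers. Statistical Skorohod embedding problem: optimality and asymptotic normality. *Statist. Probab. Lett.* 104, 2015.

[2] L. Breiman. First exit times from a square root boundary. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, vol. II, 1967.

[3] T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39, 2011.

[4] J. Dedecker and B. Michel. Minimax rates of convergence for Wasserstein deconvolution with supersmooth errors in any dimension. *J. Multivariate Anal.* 122, 2013.

[5] J. J. Deely and R. L. Kruse. Construction of sequences estimating the mixing distribution. *Ann. Math. Statist.* 39, 1968.

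[6] R. A. DeVore and G. G. Lorentz. *Constructive Approximation*. Springer, 1993.

[7] P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18, 1990.

[8] M. D. Escobar and M. West. Bayesian density estimation and inference using mixtures. *J. Amer. Statist. Assoc.* 90, 1995.

[9] S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28, 2000.

[10] S. Ghosal and A. W. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29, 2001.

[11] N. Ho and X. Nguyen. Convergence rates of parameter estimation for some weakly identifiable finite mixtures. *Ann. Statist.* 44, 2016.

[12] A. E. Ingham. A note on Fourier transforms. *J. London Math. Soc.* 9, 1934.

[13] O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113, 1999.

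[14] N. N. Nguyen and X. Nguyen. Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836, 2026.

[15] X. Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* 41, 2013.

[16] T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.

[17] P. Rigollet and J. Weed. Uncoupled isotonic regression via minimum Wasserstein deconvolution. *Inf. Inference* 8, 2019.

[18] H. Teicher. On the mixture of distributions. *Ann. Math. Statist.* 31, 1960.

[19] A. F. Timan. *Theory of Approximation of Functions of a Real Variable*. Pergamon, 1963.

[20] D. V. Widder. *The Heat Equation*. Academic Press, 1975.

[21] Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.
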